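\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SCL}{\operatorname{SCL}}
\newcommand{\reg}{\operatorname{Reg}}
\newcommand{\cut}{\operatorname{Cut}}

\title[On the cut time of Hamilton--Jacobi equations]{On the cut time of Hamilton--Jacobi equations: a short proof of the touching estimate via characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannarsa, Cheng, Hong and Wei proved that the degree of regularity $R_\phi$ of a semiconcave function is comparable, up to truncation, to the reciprocal of the cut time $\tau_{\phi,H}$ of any Tonelli Hamiltonian. We give a short proof of this theorem, with explicit constants, that makes no use of the fundamental solution. The lower bound for the cut time follows by comparing two Hamiltonian orbits with the same terminal position, and needs only a Lipschitz constant of the Hamiltonian vector field. The upper bound follows from an affine variation of a calibrated curve. From the calculus of variations we use only that minimizers exist and solve Hamilton's equations. The equality of the touching and the variational cut locus is an immediate consequence.
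\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the central result of \cite{CCHWei}, namely the two-sided estimate between the degree of regularity and the cut time \cite[Theorem 3.1]{CCHWei}, together with the resulting description of the cut locus \cite[Theorem 3.2]{CCHWei}.

\subsection{Hamilton--Jacobi equations and the cut time}

Let $\T^n=\R^n/\mathbb Z^n$ be the flat torus. We consider a \emph{Tonelli Hamiltonian} $H\in C^2(\T^n\times\R^n)$, which means that for all $(x,p)$
\begin{enumerate}
\item[(H1)] $H(x,p)\geqslant g_H(|p|)$, where $g_H$ is nondecreasing and $g_H(r)/r\to+\infty$ as $r\to+\infty$;
\item[(H2)] $H_{pp}(x,p)\geqslant\alpha_H(|p|)I$, where $\alpha_H$ is positive and nonincreasing.
\end{enumerate}
Given a function $\phi$ that is semiconcave with linear modulus, let $u$ be the viscosity solution of
\begin{equation}\label{eq:HJ}\tag{HJ$_e$}
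D_tu+H(x,D_xu)=0\quad\text{in }(0,+\infty)\times\T^n,\qquad u(0,\cdot)=\phi.
\end{equation}
Two numbers in $[0,+\infty]$ are attached to each point $x$. The \emph{cut time} $\tau_{\phi,H}(x)$ tells how long a curve issued from $x$ can be minimizing in the Lax--Oleinik formula for $u$. The \emph{degree of regularity} $R_\phi(x)$ is the Lipschitz constant of the superdifferential $D^+\phi$ at the single point $x$, and does not involve $H$. The theorem of \cite{CCHWei} says that
\begin{equation}\label{eq:intro}
R_\phi(x)\leqslant\max\Big\{\frac{C_{1,1}}{\tau_{\phi,H}(x)},\,C_{1,2}\Big\},\qquad
\tau_{\phi,H}(x)\geqslant\min\Big\{\frac{C_{2,1}}{R_\phi(x)},\,C_{2,2}\Big\},
\end{equation}
with positive constants independent of $x$. In that paper it underlies the closedness criterion for the cut locus, the separation of calibrated curves, and the propagation of cut points and Alexandrov points.

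\subsection{Cut time via the fundamental solution}

The closest earlier result is due to Albano, Cannarsa and Sinestrari \cite[Section 3]{ACS}. For Lipschitz initial data, they showed that the classical characteristics leaving a point correspond bijectively to the proximal subgradients of the datum at that point. This contains the qualitative part of \eqref{eq:intro}.

The proofs in \cite{ACS} and \cite{CCHWei} both rest on the short-time theory of the fundamental solution $A_t(x,y)$, the least action of a curve from $x$ to $y$ in time $t$. The proof of \eqref{eq:intro} in \cite{CCHWei} imports three facts from this theory. On balls of radius comparable to $t$, the function $A_t(\cdot,y)$ is semiconcave with constant of order $1/t$ \cite[Proposition B.3]{CC}. On such balls it is also uniformly convex with constant of order $1/t$ \cite[Proposition B.8]{CC}. Finally, short arcs of Hamiltonian orbits minimize the action \cite[Proposition 5.2]{CCHWang}. The second inequality in \eqref{eq:intro} is obtained by placing a paraboloid below $\phi$ and letting the convexity of $A_t$ dominate it. Short-time estimates for fundamental solutions are also the basis of the contact-type theory in \cite{CaiChengShi}.

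Another available route is to place a smooth function below $\phi$, solve \eqref{eq:HJ} classically with that datum, and compare the two solutions. This is the method of \cite{Bernard2007}; see also \cite{Arnaud,Bernard2012,CCH}. It requires inverting the characteristic map, checking that the inverse produces a solution, and identifying this solution with the Lax--Oleinik evolution.

\subsection{Cut time via characteristics}

We do not estimate any action to show that the orbit of $(x,D\phi(x))$ is minimizing. Some minimizer arrives at the position reached by this orbit at time $t$. It is itself an orbit, starting from a point $(y,D\phi(y))$. By the definition of $R_\phi(x)$, the two orbits stay within $O\big((1+R_\phi(x))|x-y|\big)$ of each other in phase space. They therefore cannot close the gap $|x-y|$ in a time much shorter than $1/(1+R_\phi(x))$, unless they coincide. This gives
\begin{equation}\label{eq:intro2}
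\tau_{\phi,H}(x)\geqslant\frac1{K\,(2+R_\phi(x))},
\end{equation}
where $K$ is a Lipschitz constant of the Hamiltonian vector field on a region containing the relevant orbits.

\medskip

The ingredients of the proof have the following origins.
\begin{enumerate}
\item The computation behind \eqref{eq:intro2} is the classical short-time injectivity estimate of the method of characteristics for $C^{1,1}$ data (see \cite{Bernard2012}). Comparison with a minimizer having the same endpoint also occurs in \cite{ACS}, where the two curves are identified through the convexity of $A_t$. Our contribution is the observation that injectivity at one point, combined with the existence of minimizers, already proves minimality. All the short-time theory above then becomes unnecessary.
\item For the first inequality in \eqref{eq:intro} we keep the outline of \cite{CCHWei}, but replace $A_t$ by the action of an explicit affine variation (Lemma~\ref{lem:variation}). This variation is a standard device in proofs of semiconcavity \cite{CS,Fathi}. It also provides the transversality condition needed for \eqref{eq:intro2}.
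\item The passage from a touching function to a gradient bound (Lemma~\ref{lem:touch}) is a variant of \cite[Lemma 3.2]{CCHWei}. It is a Glaeser-type inequality; compare \cite{CD} and the criterion for a Lipschitz derivative in \cite{Fathi}. We include its proof.
\end{enumerate}

\medskip

Section~2 fixes the definitions and the constants, and recalls Tonelli's theorem (Proposition~\ref{pro:Tonelli}). Section~3 contains the two lemmas, the proof of \eqref{eq:intro} and \eqref{eq:intro2} (Theorem~\ref{thm:main}), and the identification of the cut locus (Theorem~\ref{thm:cut}). It ends with the changes needed on a closed manifold.

\section{Preliminaries}

Functions on $\T^n$ are regarded as periodic functions on $\R^n$, and curves are lifted to $\R^n$. We write $B(x,r)$ for the open ball and $\|\cdot\|$ for the operator norm, and we agree that $1/0=+\infty$ and $1/(+\infty)=0$.

\subsection{Semiconcave functions}

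We write $\phi\in\SCL(\T^n)$ if $\phi$ is periodic and $\phi-\frac S2|\cdot|^2$ is concave for some $S\geqslant0$. A function is \emph{semiconvex} if it becomes convex after adding a multiple of $|\cdot|^2$. Throughout, $S$ is a semiconcavity constant and $P$ is a Lipschitz constant of $\phi$. By the elementary properties of concave functions, the superdifferential $D^+\phi(y)$ is nonempty for every $y$, it equals $\{D\phi(y)\}$ at points of differentiability, and every $q\in D^+\phi(y)$ satisfies
\begin{equation}\label{eq:sc}
|q|\leqslant P,\qquad \phi(z)\leqslant\phi(y)+q\cdot(z-y)+\frac S2|z-y|^2,\quad\forall z\in\R^n.
\end{equation}
A function $\psi$ \emph{touches $\phi$ from below at $x$} in a set $U\ni x$ if $\psi\leqslant\phi$ on $U$ and $\psi(x)=\phi(x)$.

\begin{defn}[\cite{CCHWei}]\label{def:R}
The set $\reg(\phi)$ consists of the points $x$ at which some semiconvex function touches $\phi$ from below in a ball around $x$. Its complement is $\cut(\phi)$. The \emph{degree of regularity} is $R_\phi(x)=+\infty$ for $x\in\cut(\phi)$, and
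\[
R_\phi(x)=\inf\big\{\lambda\geqslant0:\ |q-D\phi(x)|\leqslant\lambda|y-x|\ \text{ for all }y\in\R^n,\ q\in D^+\phi(y)\big\}
\]
for $x\in\reg(\phi)$.
\end{defn}

Since $D^+\phi$ is periodic, replacing $|y-x|$ by the distance on $\T^n$ gives the same number. The infimum is attained when it is finite.

A convex function has a supporting affine function at each interior point. Hence $x\in\reg(\phi)$ if and only if a paraboloid $\phi(x)+p\cdot(z-x)-\frac\lambda2|z-x|^2$ touches $\phi$ from below at $x$ in some ball. The slopes $p$ of such paraboloids form the \emph{proximal subdifferential} $\partial_P\phi(x)$. The existence of $D\phi(x)$ at these points is part of Lemma~\ref{lem:touch}.

\subsection{Hamilton--Jacobi equation and cut time function}

The Lagrangian $L(x,v)=\sup_p\{p\cdot v-H(x,p)\}$ is of class $C^2$, and $L_x(x,v)=-H_x(x,L_v(x,v))$. The solution of \eqref{eq:HJ} is given by the Lax--Oleinik formula
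\begin{equation}\label{eq:LO}
u(t,z)=\inf\Big\{\phi(\xi(0))+\int_0^tL(\xi,\dot\xi)\,ds\Big\},
\end{equation}
where $\xi:[0,t]\to\R^n$ ranges over absolutely continuous curves with $\xi(t)=z$.

Along any curve $\gamma:[0,t]\to\R^n$ of finite action, the function $s\mapsto u(s,\gamma(s))-\int_0^sL(\gamma,\dot\gamma)$ is nonincreasing, as one sees by concatenating curves. The curve is \emph{calibrated} if this function is constant. Equivalently, $\gamma$ attains the infimum in \eqref{eq:LO} for $z=\gamma(t)$. The restriction of a calibrated curve to a shorter interval $[0,t']$ is calibrated.

\begin{defn}\label{def:tau}
The \emph{cut time} $\tau_{\phi,H}(x)$ is the supremum of all $t\geqslant0$ for which some calibrated curve $\gamma:[0,t]\to\R^n$ satisfies $\gamma(0)=x$. We put $\reg(\phi,H)=\{\tau_{\phi,H}>0\}$ and $\cut(\phi,H)=\{\tau_{\phi,H}=0\}$.
\end{defn}

The only variational result we use is Tonelli's classical theorem on the existence and regularity of minimizers.

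\begin{Pro}[{\cite[Chapter 6]{CS}}]\label{pro:Tonelli}
For all $t>0$ and $z\in\R^n$ the infimum in \eqref{eq:LO} is attained. If $\gamma$ is a minimizer and $p=L_v(\gamma,\dot\gamma)$ is its dual arc, then $(\gamma,p)$ is a $C^1$ solution on $[0,t]$ of
\begin{equation}\label{eq:Ham}
\dot\gamma=H_p(\gamma,p),\qquad\dot p=-H_x(\gamma,p).
\end{equation}
\end{Pro}

\subsection{The constants}

Let $E=\max\{H(x,p):|p|\leqslant P\}$, and choose $\rho>0$ such that $g_H(r)>E$ for $r>\rho$. With $x$ ranging over $\T^n$, set
\[
V=\max_{|p|\leqslant\rho}|H_p(x,p)|,\qquad
K=\max_{|p|\leqslant\rho}\|D^2H(x,p)\|,\qquad
N=\max_{|v|\leqslant V+1}\|D^2L(x,v)\|.
\]
The vector field in \eqref{eq:Ham} is $K$-Lipschitz on the convex set $\{(x,p):|p|\leqslant\rho\}$. Since $H$ is constant along orbits, every solution of \eqref{eq:Ham} with $|p(0)|\leqslant P$ exists for all times and satisfies
\begin{equation}\label{eq:energy}
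|p(s)|\leqslant\rho,\qquad|\dot\gamma(s)|\leqslant V,\qquad\forall s.
\end{equation}

\begin{Rem}\label{rem:constants}
These constants are controlled by $P$, $g_H$, $\alpha_H$ and local $C^2$ bounds for $H$. Only $N$ needs a comment. If $|v|\leqslant V+1$ and $p=L_v(x,v)$, then $g_H(|p|)\leqslant H(x,p)\leqslant H(x,0)+p\cdot v\leqslant E+(V+1)|p|$, which bounds $|p|$. It remains to use $L_{vv}=H_{pp}^{-1}$, $L_{vx}=-H_{pp}^{-1}H_{px}$ and $L_{xx}=H_{xp}H_{pp}^{-1}H_{px}-H_{xx}$.
\end{Rem}

\section{Cut time via characteristics}

\subsection{Touching functions}

Our first lemma turns a function touching $\phi$ from below into a bound for $R_\phi$.

\begin{Lem}\label{lem:touch}
Let $\psi\in C^2(B(x,r))$, with $\|D^2\psi\|\leqslant\lambda$, touch $\phi$ from below at $x$ in $B(x,r)$. Then $x\in\reg(\phi)$, the derivative $D\phi(x)$ exists and equals $D\psi(x)$, and
\[
R_\phi(x)\leqslant\max\{S+2\lambda,\ 4P/r\}.
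\]
\end{Lem}

\begin{proof}
The function $\psi$ is semiconvex, so $x\in\reg(\phi)$. Put $f=\phi-\psi$ and $\Lambda=S+\lambda$. For $y\in B(x,r)$, $q\in D^+\phi(y)$ and $w=q-D\psi(y)$, inequality \eqref{eq:sc} and Taylor's formula give
\begin{equation}\label{eq:f}
0\leqslant f(z)\leqslant f(y)+w\cdot(z-y)+\frac\Lambda2|z-y|^2,\qquad\forall z\in B(x,r).
\end{equation}
For $y=x$ we have $f(y)=0$, which forces $w=0$. Thus $0\leqslant f(z)\leqslant\frac\Lambda2|z-x|^2$, and $D\phi(x)=D\psi(x)$.

Now let $\delta=|y-x|\in(0,r/2)$. If $w\neq0$, the choice $z=y-\delta w/|w|$ in \eqref{eq:f} yields $\delta|w|\leqslant f(y)+\frac\Lambda2\delta^2\leqslant\Lambda\delta^2$. Hence $|q-D\phi(x)|\leqslant|w|+\lambda\delta\leqslant(S+2\lambda)\delta$. For any $y\in\R^n$ with $|y-x|\geqslant r/2$ and $q\in D^+\phi(y)$, we simply have $|q-D\phi(x)|\leqslant2P\leqslant\frac{4P}r|y-x|$.
\end{proof}

The second lemma builds such a function from a calibrated curve.

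\begin{Lem}\label{lem:variation}
Let $t>0$, and let $\gamma:[0,t]\to\R^n$ be calibrated, with dual arc $p$ and $\gamma(0)=x$. Then
\begin{enumerate}
\item[\rm(1)] $\phi$ is differentiable at $x$ and $p(0)=D\phi(x)$;
\item[\rm(2)] if $t\leqslant1$, then $R_\phi(x)\leqslant(S+4N+4P)/t$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $h\in\R^n$ set
\[
\gamma_h(s)=\gamma(s)+\Big(1-\frac st\Big)h,\qquad
\psi(x+h)=u(t,\gamma(t))-\int_0^tL(\gamma_h,\dot\gamma_h)\,ds.
\]
The function $\psi$ is of class $C^2$. Since $\gamma_h$ joins $x+h$ to $\gamma(t)$ and $\gamma$ is calibrated, \eqref{eq:LO} shows that $\psi$ touches $\phi$ from below at $x$ in $\R^n$. By \eqref{eq:Ham} we have $L_x(\gamma,\dot\gamma)=\dot p$, so
\[
D\psi(x)=-\int_0^t\Big[\Big(1-\frac st\Big)\dot p(s)-\frac1t\,p(s)\Big]ds=p(0).
\]
Lemma~\ref{lem:touch}, on any ball around $x$, now gives (1).

In particular $|p(0)|\leqslant P$, and \eqref{eq:energy} implies $|\dot\gamma_h|\leqslant V+1$ for $|h|<t$. The linear part of $h\mapsto(\gamma_h(s),\dot\gamma_h(s))$ has squared norm at most $1+t^{-2}$. For $t\leqslant1$ we therefore get $\|D^2\psi\|\leqslant tN(1+t^{-2})\leqslant2N/t$ on $B(x,t)$. Lemma~\ref{lem:touch} with $r=t$ and $\lambda=2N/t$ gives (2).
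\end{proof}

\subsection{Degree of regularity and cut time}

We can now prove \cite[Theorem 3.1]{CCHWei} with explicit constants.

\begin{The}\label{thm:main}
Let $H$ be a Tonelli Hamiltonian on $\T^n$, let $\phi\in\SCL(\T^n)$, and put $C=S+4N+4P$. Then, for every $x\in\T^n$,
\begin{enumerate}
\item[\rm(1)] $\displaystyle R_\phi(x)\leqslant\max\Big\{\frac C{\tau_{\phi,H}(x)},\ C\Big\}$;
\smallskip
\item[\rm(2)] $\displaystyle\tau_{\phi,H}(x)\geqslant\frac1{K\,(2+R_\phi(x))}\geqslant\min\Big\{\frac1{3K\,R_\phi(x)},\ \frac1{3K}\Big\}$.
\end{enumerate}
Thus \eqref{eq:intro} holds with $C_{1,1}=C_{1,2}=C$ and $C_{2,1}=C_{2,2}=1/(3K)$. These constants depend only on $P$, $S$, $g_H$, $\alpha_H$ and local $C^2$ bounds for $H$.
\end{The}

\begin{proof}
(1) We may assume $\tau_{\phi,H}(x)>0$. Apply Lemma~\ref{lem:variation}~(2) with $0<t<\min\{\tau_{\phi,H}(x),1\}$, and let $t$ increase to this minimum.

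(2) We may assume $R=R_\phi(x)<+\infty$. Fix $t>0$ with $(2+R)Kt<1$, and let $Z=(\gamma,p)$ be the solution of \eqref{eq:Ham} with $Z(0)=(x,D\phi(x))$. By Proposition~\ref{pro:Tonelli} there is a calibrated curve $\eta:[0,t]\to\R^n$ with $\eta(t)=\gamma(t)$, and together with its dual arc it forms a solution $W=(\eta,q)$ of \eqref{eq:Ham}. Put $y=\eta(0)$. Lemma~\ref{lem:variation}~(1) gives $q(0)=D\phi(y)$, so the definition of $R$ yields
\[
|Z(0)-W(0)|\leqslant(1+R)\,|x-y|.
\]
Let $m=\max_{[0,t]}|Z-W|$. Both orbits satisfy \eqref{eq:energy}, hence $|\dot Z-\dot W|\leqslant Km$ on $[0,t]$. Since $\gamma(t)=\eta(t)$, integrating the first component gives $|x-y|\leqslant Ktm$. Consequently
\[
m\leqslant|Z(0)-W(0)|+Ktm\leqslant(2+R)Kt\,m.
\]
This forces $m=0$. So the calibrated curve $\eta$ starts at $x$, and $\tau_{\phi,H}(x)\geqslant t$. Letting $t$ increase to $1/(K(2+R))$ proves the first inequality in (2). The second follows from $2+R\leqslant3\max\{R,1\}$.

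The dependence of the constants was checked in Remark~\ref{rem:constants}.
\end{proof}

\begin{Rem}
The constant $K$ involves neither $S$ nor the convexity modulus $\alpha_H$. The proof also shows that, for $t<1/(K(2+R_\phi(x)))$, the curve $\gamma$ is the only minimizer for $u(t,\gamma(t))$.
\end{Rem}

\subsection{Cut locus of semiconcave functions}

The equality of the two cut loci \cite[Theorem 3.2]{CCHWei} follows at once.

\begin{The}\label{thm:cut}
For every Tonelli Hamiltonian $H$ on $\T^n$ and every $\phi\in\SCL(\T^n)$,
\[
\reg(\phi,H)=\reg(\phi)=\{x:\partial_P\phi(x)\neq\varnothing\},\qquad
\cut(\phi,H)=\cut(\phi)=\{x:\partial_P\phi(x)=\varnothing\}.
\]
\end{The}

\begin{proof}
We saw after Definition~\ref{def:R} that $x\in\reg(\phi)$ exactly when $\partial_P\phi(x)\neq\varnothing$. At such a point, Lemma~\ref{lem:touch} applied to a touching paraboloid gives $R_\phi(x)<+\infty$. Hence $\reg(\phi)=\{R_\phi<+\infty\}$, and by Theorem~\ref{thm:main} this set equals $\{\tau_{\phi,H}>0\}$. Taking complements gives the rest.
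\end{proof}

\begin{Rem}[Closed manifolds]
The two theorems are stated on $\T^n$ in \cite{CCHWei}. On a closed manifold $M$ the proof above changes only by a restriction on $t$.

Fix finitely many charts, each defined near $\overline{B(0,2)}$, whose unit balls cover $M$. Assign to each $x$ a chart in which $x\in B(0,1)$, and define $R_\phi(x)$ in that chart with $y$ ranging over $B(x,1)$. Take $P$ and $S$ valid on $\overline{B(0,2)}$ in all the charts. Then Lemma~\ref{lem:touch} holds for $r\leqslant1$. Lemma~\ref{lem:variation}~(1) holds as well, by applying its proof to a short initial arc of $\gamma$ and to small $h$. Conservation of energy confines all orbits issued from the graph of $D\phi$ to one compact subset of $T^*M$, so $\rho$, $V$, $K$ and $N$ can be chosen common to all the charts.

For $t\leqslant t_0=1/(2V+2)$, the curves $\gamma$, $\eta$ and $\gamma_h$ with $|h|<t$ remain within distance $(2V+1)t<1$ of $x$, and hence in its chart. For such $t$ the proofs of Lemma~\ref{lem:variation}~(2) and Theorem~\ref{thm:main} apply as written. We obtain \eqref{eq:intro} on $M$ with $C_{1,1}=C$, $C_{1,2}=C/t_0$, $C_{2,1}=1/(3K)$ and $C_{2,2}=\min\{1/(3K),t_0\}$. Theorem~\ref{thm:cut} follows on $M$ in the same way.
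\end{Rem}

\end{document}
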